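\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newcommand{\1}{\mathbf{1}_{\Omega_1}}
\newcommand{\re}{\operatorname{Re}}

\title{On the coexistence threshold in a prey-predator model
with a protection zone and directed population flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the steady states of a model of Kuto and Oeda in which predators move toward the prey with strength $\alpha$ but cannot enter a protection zone $\Omega_0$. They proved coexistence when the prey growth rate $\lambda$ exceeds an eigenvalue $\sigma$, and showed that the bifurcation at $\sigma$ is subcritical for large $\alpha$. For large $\alpha$, every habitat $\Omega$ and every predator growth rate $\mu>0$, we show that coexistence states exist if and only if $\lambda\ge\lambda_*$, where
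$\lambda_*=2(\mu|\Omega\setminus\Omega_0|/(\alpha|\Omega_0|))^{1/2}+O(1/\alpha)$.
For every $\lambda>\lambda_*$ exactly one of them is linearly stable, and others exist precisely when $\lambda<\sigma$. For $\mu\le0$ and for small $\mu>0$ we find the coexistence range for all $\alpha\ge0$. Two natural extensions fail. For large $\alpha$ the solution set need not be a curve, even for concentric balls, and for intermediate $\alpha$ the coexistence range need not be an interval.
\end{abstract}

\section{Introduction}

A refuge that predators cannot enter may decide whether a prey population survives. Reaction--diffusion equations make it possible to ask how this depends on the geometry of the refuge and on the movement of the two species.

Protected patches appear in the work of L\'opez-G\'omez and Sabina de Lis \cite{LS} on competing species. Du and Shi \cite{DS} studied a prey-predator model with a protection zone and found a critical size of the zone, and Oeda \cite{O} added cross-diffusion of the prey. Geometric effects under an Allee effect have been analyzed recently in \cite{BFS,BS}.

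A second line of work concerns predators whose transition rate depends on the prey density at the point of arrival \cite{OL}. Without a refuge, the resulting flux was studied in \cite{OK,KO1} for steady states and in \cite{HY} for the evolution problem. Kuto and Oeda \cite{KO} combined the two mechanisms in the system
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta u+u(\lambda-u-b\1v)&\text{in }\Omega\times(0,T),\\
v_t=\Delta v+\alpha\nabla\cdot[u^2\nabla(v/u)]+v(\mu+cu-v)&\text{in }\Omega_1\times(0,T),\\
\partial_nu=0\ \text{on }\partial\Omega,\qquad \partial_nv=0\ \text{on }\partial\Omega_1.
\end{cases}
\end{equation}
Here $\Omega$ and $\Omega_0$ are smooth bounded domains in $\mathbb R^N$, $N\ge2$, such that $\overline\Omega_0\subset\Omega$ and $\Omega_1=\Omega\setminus\overline\Omega_0$ is connected. The prey has density $u$ and the predator has density $v$. The constants satisfy $\lambda,b,c>0$, $\alpha\ge0$ and $\mu\in\mathbb R$.

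For $\mu>0$ they found a continuum of coexistence states that bifurcates at a value $\lambda=\sigma$, subcritically if $\alpha$ is large. From a limiting system for $\alpha=\infty$ they conjectured that this continuum runs almost to $\lambda=0$ before it turns back; see Figure~4 and the discussion after Theorem~3.5 in \cite{KO}. For finite $\alpha$, their existence result covers $\lambda>\sigma$ and an unspecified left neighborhood of $\sigma$. It gives neither the exact number of solutions nor their stability.

Our aim is to determine the whole coexistence range. We prove that the conjectured turning point exists, locate it, and show that it is the exact threshold. We also decide uniqueness and stability for all $\lambda$ at once. We then show by counterexamples that the picture cannot be simplified further in general.

Exact multiplicity has been derived from limiting problems for other prey-predator models, notably by Du and Lou \cite{DL}; see also \cite{KY,LM,KLM} for related multiplicity results. Three of our steps start from ideas in \cite{KO}: an integral identity for $\alpha=\infty$, the separation of mean values for small $\lambda$, and the alternative between two limits as $\alpha\to\infty$. The main additional work is to obtain estimates that hold for finite $\alpha$ and are uniform both as $\lambda\to0$ and as $\lambda\to\infty$.

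Section 2 states the results. Section 3 proves those on thresholds, uniqueness and stability. Sections 4 and 5 construct the two counterexamples.

\section{Main results on the stationary problem}

We use the abbreviations
\begin{gather*}
f=\lambda-u-b\1v,\qquad g=\mu+cu-v,\qquad a=1+\alpha u,\\
\theta=\frac{\alpha u}{a},\qquad G=\theta f+(1-\theta)g,\qquad
\rho=\frac{|\Omega_1|}{|\Omega|}.
\end{gather*}
Since $\nabla\cdot[u^2\nabla(v/u)]=u\Delta v-v\Delta u$, the predator equation is equivalent to $(v_t+\alpha vu_t)/a=\Delta v+vG$. Steady states therefore solve
\begin{equation}\label{sp}
\begin{cases}
-\Delta u=uf\ \text{ in }\Omega,&\partial_nu=0\ \text{ on }\partial\Omega,\\
-\Delta v=vG\ \text{ in }\Omega_1,&\partial_nv=0\ \text{ on }\partial\Omega_1.
\end{cases}
\end{equation}
Solutions are taken in $X=W^{2,2N}(\Omega)\times W^{2,2N}(\Omega_1)$. We write $\mathcal S\subset\mathbb R\times X$ for the set of positive solutions $(\lambda,u,v)$. Neumann conditions are understood from now on, unless others are specified.

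Linearizing \eqref{P} at a positive solution in the direction $e^{zt}(up,vq)$ gives
\begin{equation}\label{ev}
\begin{cases}
zp=L_up-up-b\1vq&\text{in }\Omega,\\
z\{\theta p+(1-\theta)q\}=L_vq-Pp-Qq&\text{in }\Omega_1,
\end{cases}
\end{equation}
where $L_u=u^{-2}\nabla\cdot(u^2\nabla\,\cdot\,)$, $L_v=v^{-2}\nabla\cdot(v^2\nabla\,\cdot\,)$ and
\begin{equation}\label{PQ}
\begin{split}
P&=-uG_u=\theta u+\theta(1-\theta)(g-f)-c(1-\theta)u,\\
Q&=-vG_v=(b\theta+1-\theta)v.
\end{split}
\end{equation}
We call the solution \emph{stable} if every eigenvalue $z\in\mathbb C$ of \eqref{ev} has $\re z<0$, and \emph{unstable} if there is an eigenvalue $z>0$. Stability is always meant in this linear sense. A stable solution is nondegenerate.

Let $\sigma_1(h)$ be the principal Neumann eigenvalue of $-\Delta+h$ in $\Omega$. For $\mu\ge0$ put
\[
\sigma=\sigma(\mu)=\sigma_1(b\mu\1),
\]
and let $\phi^*>0$ be the $L^2$-normalized eigenfunction. The function $\sigma$ is strictly increasing, and $0<\sigma<b\mu$ for $\mu>0$. The known result is the following.

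\begin{thmA}[{\cite[Theorems 3.2, 3.3 and Lemma 4.5]{KO}}]
Problem \eqref{sp} has a positive solution if $\mu\ge0$ and $\lambda>\sigma$, or if $\mu<0$ and $\lambda>|\mu|/c$. For $\mu>0$, the positive solutions near $(\sigma,0,\mu)$ form a smooth curve parameterized by $\int_\Omega u\phi^*$. This curve lies in a connected subset of $\mathcal S$ whose $\lambda$-projection contains $(\sigma,\infty)$. There is $\alpha^*>0$ such that the initial derivative $\lambda'(0)$ along the curve has the sign of $\alpha^*-\alpha$.
\end{thmA}

For $\mu>0$, let $\varGamma$ be the component of $\mathcal S\cup\{(\sigma,0,\mu)\}$ that contains $(\sigma,0,\mu)$. Our principal result describes \eqref{sp} under a strong flux. The number $\alpha_0$ in it does not depend on $\lambda$.

\begin{thm}\label{T1}
Let $\mu>0$. There are $\kappa,\alpha_0>0$ such that for each $\alpha\ge\alpha_0$ the following hold with some $\lambda_*=\lambda_*(\alpha)\in(0,\min\{\kappa,\sigma\})$.
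\begin{enumerate}[{\rm(i)}]
\item Problem \eqref{sp} has a positive solution if and only if $\lambda\ge\lambda_*$, and
\[
\lambda_*=2\sqrt{\frac{\mu|\Omega_1|}{\alpha|\Omega_0|}}+O\Bigl(\frac1\alpha\Bigr)\qquad\text{as }\alpha\to\infty.
\]
\item At $\lambda=\lambda_*$ there is exactly one positive solution. It is a quadratic turning point of $\varGamma$, and $(u,v)/\lambda_*\to(1/2,1/(2b\rho))$ uniformly as $\alpha\to\infty$.
\item There are at least two positive solutions for every $\lambda\in(\lambda_*,\sigma)$, and exactly two if also $\lambda\le\kappa$. There is exactly one for every $\lambda\ge\sigma$.
\item For every $\lambda>\lambda_*$, exactly one positive solution is stable and all others are unstable. The stable solutions form a smooth curve in $\varGamma$.
\end{enumerate}
\end{thm}

To leading order, the threshold depends on the refuge only through its volume fraction, and it is independent of $b$ and $c$. If the predator cannot survive alone, the flux has no effect on the threshold.

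\begin{thm}\label{T2}
Let $\mu\le0$. For every $\alpha\ge0$, problem \eqref{sp} has a positive solution if and only if $\lambda>|\mu|/c$. There is $\alpha_0$ such that this solution is unique and stable for all $\alpha\ge\alpha_0$ and all $\lambda>|\mu|/c$.
\end{thm}

By comparison, the nonexistence region of \cite[Proposition 4.4]{KO} shrinks away as $\alpha\to\infty$. Every $\alpha$ can also be treated when $\mu$ is positive and small.

\begin{thm}\label{T3}
There are $\mu_0>0$ and $\kappa>\sigma(\mu_0)$, depending only on $b,c,\Omega,\Omega_0$, such that the following hold for $0<\mu\le\mu_0$.
\begin{enumerate}[{\rm(i)}]
\item If $0\le\alpha\le\alpha^*$, a positive solution exists if and only if $\lambda>\sigma$. It is unique for $\sigma<\lambda\le\kappa$.
\item If $\alpha>\alpha^*$, there is $\lambda_*\in(0,\sigma)$ such that a positive solution exists if and only if $\lambda\ge\lambda_*$. For $\lambda_*<\lambda<\sigma$ there are exactly two, one stable and one unstable. There is exactly one for $\lambda=\lambda_*$ and for $\sigma\le\lambda\le\kappa$.
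\item If $\alpha$ is large, $\mathcal S$ is a single smooth curve with exactly one turning point.
\end{enumerate}
\end{thm}

One might expect these conclusions for all $\mu>0$. Our last two theorems disprove this. First, the single curve in (iii) can fail in the most symmetric geometry, so the condition $\lambda\le\kappa$ in Theorem~\ref{T1}(iii) cannot be dropped. Let $\nu$ be the first positive Neumann eigenvalue and $\sigma^D$ the first Dirichlet eigenvalue of $-\Delta$ in the unit ball $B_1$. It is classical that $\nu<\sigma^D$ for $N\ge2$.

\begin{thm}\label{T4}
Let $\Omega_0=B_1$ and $\Omega=B_{1+d}$, and let $J\subset(\nu,\sigma^D)$ be a compact interval. There is $d_0>0$ with the following property. If $d\le d_0$, $\mu d\ge1/d_0$ and $\alpha$ is sufficiently large, then $J\subset(\lambda_*,\sigma)$, and for every $\lambda\in J$ the continuum $\varGamma$ contains infinitely many nonradial positive solutions.
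\end{thm}

Second, for intermediate $\alpha$ there need not be a threshold at all: raising the growth rate of the prey can destroy every coexistence state.

\begin{thm}\label{T5}
For every smooth bounded domain $\Omega\subset\mathbb R^N$, $N\ge2$, there are a protection zone $\Omega_0$, constants $b,c,\mu,\alpha>0$ and numbers $0<\lambda_1<\lambda_2<\sigma$ such that \eqref{sp} has a positive solution for $\lambda=\lambda_1$ and none for $\lambda=\lambda_2$. In particular, $\mathcal S$ has a bounded component disjoint from $\varGamma$.
\end{thm}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

In this section we fix $\bar\mu\ge1$ and assume $|\mu|\le\bar\mu$. Unless stated otherwise, constants depend only on $\bar\mu,b,c,\Omega,\Omega_0$. We write $\|\cdot\|_r$ for the $L^r$ norm. Functions on $\Omega_1$ are extended by zero when necessary, but their gradients are taken in $\Omega_1$.

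\subsection{A priori estimates and nonexistence}

For a positive solution put $y=\lambda-u$ and $V=\max v$. Then $-\Delta y+uy=bu\1v$. At a maximum point of $v$ we have $G\ge0$, so $f\ge0$ or $g\ge0$ there. Hence
\begin{equation}\label{basic}
0\le y\le bV,\qquad |f|\le bV,\qquad V\le\max\{\lambda/b,\ \mu+c\lambda\}.
\end{equation}
For bounded $\lambda$, the potentials $f$ and $G$ are thus bounded independently of $\alpha$. In that case solutions are bounded in $X$, and the Harnack inequality \cite[Lemma 3.1]{LN} gives $\max u\le C\min u$ and $\max v\le C\min v$.

The first formula below is a version, for finite $\alpha$, of the computation in \cite[Lemma 5.1]{KO}.

\begin{lem}\label{Lid}
For every $\alpha\ge0$ and $l\ge1$, any positive solution satisfies
\begin{gather}
\int_\Omega\theta f^2+\int_\Omega\frac{\alpha(1+\alpha\lambda)}{a^2}|\nabla u|^2
=b\int_{\Omega_1}\frac ga\,v,\label{id}\\
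l\int_{\Omega_1}v^{l-1}|\nabla v|^2\le\int_{\Omega_1}\frac ga\,v^{l+1}.\label{moser}
\end{gather}
In particular, there is no positive solution if $\mu+c\lambda\le0$.
\end{lem}

\begin{proof}
For $l\ge0$, the function $H_l(u)=\alpha(\lambda-u)^{l+1}/(1+\alpha u)$ is nonincreasing on $[0,\lambda]$. Test the two equations with $H_l(u)$ and $b^{l+1}v^l$, and subtract:
\begin{multline*}
\int_\Omega\theta f\{y^{l+1}-(b\1v)^{l+1}\}-\int_\Omega H_l'(u)|\nabla u|^2\\
+lb^{l+1}\int_{\Omega_1}v^{l-1}|\nabla v|^2
=b^{l+1}\int_{\Omega_1}\frac ga\,v^{l+1}.
\end{multline*}
The first integrand is nonnegative because $f=y-b\1v$. This gives \eqref{moser}, and the case $l=0$ is \eqref{id}. If $\mu+c\lambda\le0$, then $g<0$, which contradicts \eqref{id}.
\end{proof}

\begin{lem}\label{Llarge}
There are $\Lambda>1$ and $\delta\in(0,1/2]$ such that $u\ge\delta\lambda$ for every positive solution with $\lambda\ge\Lambda$ and $\alpha\ge1$.
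\end{lem}

\begin{proof}
Let $r=(2\sigma^D/\lambda)^{1/2}$. For large $\lambda$, each point of $\overline\Omega_0$ lies in the closure of a ball of radius $r$ contained in $\Omega_0$. The first Dirichlet eigenvalue of this ball is $\lambda/2$, and $-\Delta u=(\lambda-u)u$ there. So $\sup u\ge\lambda/2$ on the ball. Since $r^2|f|\le C$, the Harnack inequality on the doubled ball gives $u\ge\lambda/C$ on $\overline\Omega_0$.

The function $\xi=v/a$ satisfies $-\nabla\cdot(a^2\nabla\xi)=vg$ in $\Omega_1$ and $\partial_n\xi=0$ on $\partial\Omega$. By the first paragraph and \eqref{basic}, $\xi\le C/\alpha$ on $\partial\Omega_0$. At a maximum point of $\xi$ off $\partial\Omega_0$ we have $g\ge0$, that is, $\xi\le(\mu+cu)/a$. With $\underline u=\min u$, we obtain in both cases
\[
\max\xi\le\frac{\bar\mu}{1+\alpha\underline u}+\frac C\alpha.
\]
If $u$ attains its minimum outside $\overline\Omega_0$, then $f\le0$ at that point, so
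\[
\lambda\le\underline u+b(1+\alpha\underline u)\max\xi\le C(1+\underline u).\qedhere
\]
\end{proof}

\subsection{Stability near the prey-only state}

Let $A=-\Delta$ be the Neumann operator in $L^2(\Omega)$, and put $m=\min\{1,\lambda^{-1/2}\}$. For $\psi\in H^1(\Omega_1)$, extended by zero, define
\[
E(\psi)=\langle A(\lambda+A)^{-1}\psi,\psi\rangle
=\min_{\xi\in H^1(\Omega)}\bigl\{\lambda^{-1}\|\nabla\xi\|_2^2+\|\xi-\psi\|_2^2\bigr\}.
\]
This form measures the jump of $\psi$ across $\partial\Omega_0$.

\begin{lem}\label{LE}
For all $\lambda>0$ and $\psi\in H^1(\Omega_1)$,
\[
C^{-1}\|\psi\|_2^2-C\|\nabla\psi\|_2^2\le E(\psi)/m\le C\|\psi\|_{H^1(\Omega_1)}^2.
\]
\end{lem}

\begin{proof}
For the upper bound take $\xi=0$ if $\lambda\le1$. Otherwise take $\xi=\min\{1,\operatorname{dist}(x,\Omega_0)/m\}\psi$, and use that the integral of $|\psi|^2$ over a boundary layer of width $m$ is at most $Cm\|\psi\|_{H^1}^2$.

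Fix a small $r_0>0$. On each normal segment centered on $\partial\Omega_0$, scaling gives
\[
\int_{-r_0m}^{r_0m}\bigl(m^2|\xi'|^2+|\xi-\mathbf 1_{\{r>0\}}|^2\bigr)\,dr\ge m/C.
\]
As $\lambda^{-1}\ge m^2$, we get $E(\1)\ge m/C$. If $\bar\psi$ is the mean of $\psi$, then $E(\psi)\ge\frac12E(\bar\psi\1)-E(\psi-\bar\psi\1)$. The lower bound now follows from the upper bound and the Poincar\'e inequality.
\end{proof}

Set
\[
\gamma=\frac{\mu+c\lambda}{\alpha\lambda},\qquad \eta=\frac{\gamma+1/\alpha}{\min\{1,\lambda\}}.
\]
By Lemma~\ref{Lid}, $\gamma>0$ whenever a positive solution exists. Since $\min\{1,\lambda\}=\lambda m^2$,
\begin{equation}\label{small}
\frac1{\alpha\lambda}\le\eta m,\qquad \gamma\le\eta\lambda m^2\le\eta.
\end{equation}

\begin{prop}\label{Pup}
There is $\eta_0>0$ such that every positive solution with $u\ge\delta\lambda$ and $\eta\le\eta_0$ is stable and satisfies
\[
\frac{\gamma}{Cm}\le v\le\frac{C\gamma}{m},\qquad 0\le\lambda-u\le C\eta m\lambda.
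\]
\end{prop}

\begin{proof}
\emph{Step 1: the upper bounds.}
We have $g/a\le\gamma/\delta\le C$. Moser iteration of \eqref{moser} gives $V\le C\|v\|_2$, and the case $l=1$ gives $\|\nabla v\|_2^2\le C\eta\|v\|_2^2$. For small $\eta$ we have $\theta\ge1/2$ and $\alpha(1+\alpha\lambda)/a^2\ge1/(2\lambda)$. Take $\xi=y/b$ in the definition of $E(v)$. Lemma~\ref{LE} and \eqref{id} then give
\[
m\|v\|_2^2\le CE(v)\le C\gamma\|v\|_2.
\]
Together with \eqref{basic} and \eqref{small}, this yields
\begin{equation}\label{upper}
mV\le C\gamma,\qquad |y|+|f|\le C\eta m\lambda.
\end{equation}
Also $(cy+v)/a\le CV/(\alpha\lambda)\le C\eta\gamma$. Since $g=\mu+c\lambda-cy-v$, it follows that
\begin{equation}\label{ga}
\gamma/C\le g/a\le C\gamma.
\end{equation}

\emph{Step 2: the gradient bound and the lower bound.}
We have $|y|\le bV$ and $|\Delta y|\le b\lambda V$. Elliptic estimates, applied on balls of radius $m$ if $\lambda\ge1$, give $\|\nabla u\|_\infty\le C\lambda mV$. Write the predator equation as
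\[
-\Delta v=-\beta\Delta u+vg/a,\qquad\beta=\alpha v/a.
\]
Here $\beta\le CV/\lambda$ and $|\nabla\beta|\le C(|\nabla v|+V)/\lambda$. Integration by parts and the trace inequality give
\begin{equation}\label{weak}
\Bigl|\int_{\Omega_1}\xi\beta\Delta u\Bigr|
\le C\|\nabla u\|_\infty\|\xi\beta\|_{W^{1,1}}
\le CmV(V+\|\nabla v\|_{2N})\|\xi\|_{W^{1,(2N)'}}.
\end{equation}
For the weak Neumann problem, $\|\nabla v\|_{2N}$ is bounded by a constant times the norm of $\xi\mapsto\int\nabla v\cdot\nabla\xi$ on $W^{1,(2N)'}(\Omega_1)$; see \cite{SS}. Thus $\|\nabla v\|_{2N}\le C\gamma(V+\|\nabla v\|_{2N})$. For small $\eta$ we conclude that
\begin{equation}\label{grad}
\|\nabla v\|_{2N}\le C\gamma V,\qquad v\ge V/2.
\end{equation}
Next, $\int vg/a=\int\beta\Delta u$. By \eqref{ga} and \eqref{weak} with $\xi=1$, we get $\gamma V\le CmV^2$. This proves the lower bound on $v$.

\emph{Step 3: stability.}
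Suppose that \eqref{ev} has a nontrivial solution with $\re z\ge0$. Put $\phi=up$, $\psi=vq$ and $\mathcal R=(z+\lambda+A)^{-1}$. The operators $\lambda\mathcal R$ and $A\mathcal R$ have norm at most $1$ in $L^2$. The first equation reads
\[
(z+\lambda+A)\phi=-b\lambda\psi+(f+y)\phi+by\psi.
\]
By \eqref{upper}, $\|\phi\|_2\le C\|\psi\|_2$, so we may assume $\|\psi\|_2=1$. With errors measured in $L^2$,
\[
zp+\phi+b\psi=(-A\phi+f\phi)/u=bA\mathcal R\psi+O(\eta m).
\]
By \eqref{PQ} and \eqref{small}--\eqref{ga}, the functions $\theta-1$, $P/u-\theta$ and $Q/v-b\theta$ are uniformly $O(\eta m)$. The second equation therefore becomes
\[
zq/a-L_vq+bA\mathcal R\psi=O(\eta m)\quad\text{in }L^2(\Omega_1).
\]
Multiply by $v\bar q$ and integrate. With $I=\int v|q|^2/a$ and $D=\int v|\nabla q|^2$, we obtain
\[
zI+D+b\langle A\mathcal R\psi,\psi\rangle=\int_{\Omega_1}\bar q\,\nabla v\cdot\nabla q+O(\eta m).
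\]
By \eqref{grad} and the Sobolev inequality,
\[
\|q\nabla v\|_2\le C\gamma V\|q\|_{H^1}\le C\gamma(1+\sqrt{VD}).
\]
As $mV$ is comparable to $\gamma$, the integral on the right is at most $C\gamma(\sqrt{D/V}+D)\le C\sqrt\eta\,(m+D)$. Thus
\begin{equation}\label{energy}
|zI+D+b\langle A\mathcal R\psi,\psi\rangle|\le C\sqrt\eta\,(m+D).
\end{equation}
In the same way, $m\|\nabla\psi\|_2^2\le C\eta(m+D)$. Lemma~\ref{LE} then gives
\begin{equation}\label{Epsi}
m/C-C\eta D\le E(\psi)\le Cm+C\eta D.
\end{equation}

We first bound $z$. We have $|\langle A\mathcal R\psi,\psi\rangle|\le E(\psi)$ and $|zI+D|\ge(|z|I+D)/\sqrt2$. Hence $|z|I\le Cm$. Since $I\ge1/(C\alpha\lambda V)$,
\[
|z|\le C\alpha\lambda\gamma\le C(1+\lambda).
\]
Every positive eigenvalue $\nu_i$ of $A$ therefore satisfies $|z|\le C(\lambda+\nu_i)$, and so
\[
\re\frac{\nu_i}{z+\lambda+\nu_i}\ge\frac1C\,\frac{\nu_i}{\lambda+\nu_i}.
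\]
Consequently $\re\langle A\mathcal R\psi,\psi\rangle\ge E(\psi)/C$. Taking real parts in \eqref{energy} and using \eqref{Epsi}, we find $m+D\le C\sqrt\eta\,(m+D)$. This is impossible for small $\eta$.
\end{proof}

\subsection{The solution set for small $\lambda$}

We separate mean values as in \cite[Section 6]{KO}, but in variables that make the reduction uniform in $\alpha\in[0,\infty)$. In this subsection $0<\lambda\le\kappa$. The constant $\kappa\le1$ does not depend on $\alpha$ and will be decreased finitely many times. Write
\[
u=\lambda sU,\qquad v=\lambda tW,\qquad U=1+\lambda\phi,\qquad W=1+\lambda\psi,
\]
where $s,t$ are constants and $\phi,\psi$ have mean zero. For a positive solution, $0<s<1$. Put
\begin{equation}\label{param}
k=\alpha\lambda,\qquad\vartheta=\frac{ks}{1+ks},\qquad
\omega=\frac{(1-\vartheta)\mu}{\lambda},\qquad\chi=\frac{|\Omega_0|}{|\Omega_1|}.
\end{equation}
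Then \eqref{sp} becomes
\begin{equation}\label{red}
\begin{split}
-\Delta\phi&=U(1-sU-b\1tW),\\
-\Delta\psi&=W\,\frac{\vartheta U(1-sU-btW)+\omega+(1-\vartheta)(csU-tW)}{1-\vartheta+\vartheta U}.
\end{split}
\end{equation}
We regard $(s,\vartheta,\lambda)$ as independent parameters and $(\phi,\psi,t,\omega)$ as the unknowns.

\begin{lem}\label{Lred}
System \eqref{red} has a solution depending smoothly on $(s,\vartheta,\lambda)\in[0,1]^2\times[0,\kappa]$, with $|U-1|\le1/8$, $|W-1|\le1/8$ and
\[
t=(1-s)\Bigl(\frac1{b\rho}+O(\lambda)\Bigr),\qquad
\omega=\vartheta b(1-\rho)t+(1-\vartheta)(t-cs)+O(\lambda).
\]
Through this solution, the positive solutions of \eqref{sp} correspond one-to-one to the roots $s\in(0,1)$ of
\begin{equation}\label{scalar}
\mu=\lambda M(s,k,\lambda),\qquad M:=(1+ks)\,\omega\Bigl(s,\frac{ks}{1+ks},\lambda\Bigr).
\end{equation}
Moreover, $M(1,k,\lambda)=-c$ and $\sigma(\lambda M(0,k,\lambda))=\lambda$.
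\end{lem}

\begin{proof}
Consider a positive solution with $\lambda\le1$. By the Harnack inequality, $U$ and $W$ lie between $1/C$ and $C$. Integrating the first equation of \eqref{red} bounds $t$, and integrating the second then bounds $\omega$. So $(\phi,\psi,t,\omega)$ lies in a fixed ball of $X\times\mathbb R^2$.

At $\lambda=0$ the system is affine in the unknowns. Its linear part
\[
(\phi,\psi,t,\omega)\mapsto\bigl(\Delta\phi-bt\1,\ \Delta\psi-(b\vartheta+1-\vartheta)t+\omega\bigr)
\]
is an isomorphism onto $L^{2N}(\Omega)\times L^{2N}(\Omega_1)$. On any fixed ball, the remaining terms are $O(\lambda)$ in $C^1$. For small $\lambda$, the contraction principle therefore gives a unique solution in a large fixed ball, and this solution is smooth in the parameters. Taking means at $\lambda=0$ gives the leading terms of $t$ and $\omega$.

At $s=1$ the solution is $(0,0,0,-(1-\vartheta)c)$. This gives $M=-c$ and the factor $1-s$ in $t$; in particular, $t>0$ for $s<1$. At $s=\vartheta=0$ we have $-\Delta W=\lambda W(\omega-tW)$, so $W\equiv1$ and $\omega=t$. The first equation then says that $\lambda=\sigma(\lambda t)$.
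\end{proof}

\begin{lem}\label{Lshape}
The function $M(\cdot,k,\lambda)$ has a unique maximum point $s_*$ on $[0,1]$, and $s_*\le2/3$. We have $M_s>0$ on $[0,s_*)$ and $M_s<0$ on $(s_*,1]$, and $M_{ss}(s_*)<0$ if $s_*>0$. For fixed $\alpha\ge0$, the function
\[
\mu_*(\lambda):=\lambda\max_sM(s,\alpha\lambda,\lambda)=\tfrac14\chi\alpha\lambda^2+O(\lambda+\alpha\lambda^3)
\]
is continuous and strictly increasing on $(0,\kappa]$.
\end{lem}

\begin{proof}
By Lemma~\ref{Lred}, there is a smooth function $F$ such that
\begin{equation}\label{M}
M=\chi ks(1-s)+\frac{1-s}{b\rho}-cs+\lambda(1+ks)F(s,\vartheta,\lambda).
\end{equation}
This gives the expansion of $\mu_*$. Since $\vartheta_s=k/(1+ks)^2$,
\begin{align}
M_s&=\chi k(1-2s)-\frac1{b\rho}-c+O(\lambda(1+k)),\label{Ms}\\
M_{ss}&=-2\chi k+\lambda\Bigl\{2kF_s+(1+ks)F_{ss}+\frac{2kF_{s\vartheta}}{1+ks}+\frac{k^2F_{\vartheta\vartheta}}{(1+ks)^3}\Bigr\}.\nonumber
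\end{align}
For small $\kappa$, \eqref{Ms} gives $M_s<0$ on $[2/3,1]$. It also shows that at a critical point $k\ge1/C$, and that either $s\ge1/4$ or $k\le C$. In both cases the braces are $O(k)$. Hence $M_{ss}<0$ at every critical point, which proves the claims about $s_*$.

At $s=s_*$ we have $M\ge M(0,k,\lambda)\ge1/(2b\rho)$ and $1-s\ge1/3$. Thus
\begin{equation}\label{Mlam}
\partial_\lambda\{\lambda M(s,\alpha\lambda,\lambda)\}=M+\chi ks(1-s)+O(\lambda(1+ks))>0.
\end{equation}
So the continuous function $\mu_*$ has a positive lower right derivative everywhere.
\end{proof}

\begin{lem}\label{Lstab}
The solution corresponding to a root of \eqref{scalar} is stable if $M_s<0$ and unstable if $M_s>0$.
\end{lem}

\begin{proof}
Suppose first that $s,\vartheta\ge1-\delta_0$. Then \eqref{Ms} and $M(1,k,\lambda)=-c$ give $\eta=(M+c+1)/k\le C\delta_0$. Fix $\delta_0<1/3$ so small that Proposition~\ref{Pup} applies. Such solutions are stable and have $M_s<0$. From now on we assume
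\begin{equation}\label{off}
\min\{s,\vartheta\}\le1-\delta_0,
\end{equation}
and we write $z=\lambda\zeta$. The functions $\theta$, $P/\lambda$ and $Q/\lambda$ depend smoothly on $(s,\vartheta,\lambda)$ up to $\lambda=0$. At $\lambda=0$ they are constant on $\Omega_1$, with values $\vartheta$, $P_0$ and $Q_0=(b\vartheta+1-\vartheta)t$.

\emph{Step 1: for small $\kappa$, the eigenvalues with $\re\zeta\ge0$ satisfy $|\zeta|\le C$.}
Otherwise there is a sequence with $\lambda\to0$, $|\zeta|\to\infty$ and $\re\zeta\ge0$. We pass to subsequences freely. Since $q=0$ would force $p=0$, we may assume $\|q\|_2=1$. Put $\pi=\zeta p$. Testing \eqref{ev} gives
\begin{gather}
\frac1z\int_\Omega U^2(|\nabla\pi|^2+u|\pi|^2)+\int_\Omega U^2|\pi|^2+bt\int_{\Omega_1}U^2Wq\bar\pi=0,\label{e1}\\
\int_{\Omega_1}W^2\Bigl\{\frac{|\nabla q|^2}\lambda+\zeta(1-\theta)|q|^2+\Bigl(\theta\pi+\frac P\lambda p+\frac Q\lambda q\Bigr)\bar q\Bigr\}=0.\label{e2}
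\end{gather}
From \eqref{e1} we get $\|\pi\|_2\le C$, hence $p\to0$ in $L^2$, and $\|\nabla\pi\|_2^2\le C|z|$. From \eqref{e2} we then get $\|\nabla q\|_2^2\le C\lambda$ and $|\zeta|(1-\vartheta)\le C$.

Thus $q$ tends to a constant $q_\infty\ne0$, and $\vartheta\to1$. By \eqref{off}, $t\to t_\infty>0$ and $\omega\to b(1-\rho)t_\infty>0$. Therefore
\[
|z|\le\frac{C\lambda}{1-\vartheta}=\frac{C\mu}\omega\le C.
\]
It follows that $\pi$ converges in $L^2$ to some $\pi_\infty\in H^1(\Omega)$. Put $\xi=bt_\infty q_\infty\1$. In the limit, the real parts of \eqref{e1} and \eqref{e2} give
\[
\|\pi_\infty\|_2^2+\re\langle\xi,\pi_\infty\rangle\le0,\qquad
\re\langle\pi_\infty,\xi\rangle+\|\xi\|_2^2\le0.
\]
Adding them yields $\pi_\infty=-\xi$. This is a contradiction, because $\1\notin H^1(\Omega)$.

\emph{Step 2: the characteristic function.}
Let $|\zeta|\le R_0$, with $R_0$ large and fixed. Write $p=p_0+\lambda\tilde p$ and $q=q_0+\lambda\tilde q$, where $p_0,q_0$ are the means. Then \eqref{ev} reads
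\begin{equation}\label{lin}
\begin{split}
-L_u\tilde p+(\zeta+sU)p+bt\1Wq&=0,\\
-L_v\tilde q+(\zeta\theta+P/\lambda)p+(\zeta(1-\theta)+Q/\lambda)q&=0.
\end{split}
\end{equation}
Both $L_u$ and $L_v$ equal $\Delta+O(\lambda)$. So the mean-free parts of these equations determine $(\tilde p,\tilde q)$ linearly from $(p_0,q_0)$. The means then give $B(\zeta)(p_0,q_0)^T=0$, where $B$ is analytic in $\zeta$, real for real $\zeta$, and
\[
B(\zeta)=\begin{pmatrix}\zeta+s&b\rho t\\ \vartheta\zeta+P_0&(1-\vartheta)\zeta+Q_0\end{pmatrix}+O(\lambda).
\]
Hence $\det B(\zeta)=\det B(0)+\zeta e(\zeta)$, where
\[
e(\zeta)=(1-\vartheta)(\zeta+s+t)+\vartheta b(1-\rho)t+O(\lambda).
\]
By \eqref{off}, $\re e(\zeta)\ge1/C$ when $\re\zeta\ge0$, with $C$ independent of $R_0$ once $\kappa$ is small. If $\det B(0)>0$, the equation $\zeta=-\det B(0)/e(\zeta)$ has no root with $\re\zeta\ge0$, so the solution is stable. If $\det B(0)<0$, there is a root in $(0,R_0)$, because $\det B(R_0)>0$.

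\emph{Step 3: the sign of $\det B(0)$.}
Keep $\alpha$ and $\lambda$ fixed, let $\mu=\lambda M$ vary with $s$, and differentiate \eqref{sp}. The pair $p=\partial_s\log u$, $q=\partial_s\log v$ solves \eqref{lin} with $\zeta=0$ and right-hand side $(0,(1-\theta)M_s)$. Since $s\vartheta_s\le1$, we have $p_0=(1+O(\lambda))/s>0$.

The function $q$ enters the first equation of \eqref{lin} only with the factor $t$. The same elimination therefore gives
\[
B_{12}(0)=t(b\rho+O(\lambda)),\qquad
B(0)\binom{p_0}{q_0}=(1-\vartheta)M_s\binom{O(\lambda t)}{1+O(\lambda)}.
\]
By Cramer's rule, $p_0\det B(0)=-(1-\vartheta)tM_s(b\rho+O(\lambda))$. So $\det B(0)$ has the sign of $-M_s$.
\end{proof}

\subsection{The solution set for $\lambda\ge\kappa$ and large $\alpha$}

The constant $\kappa$ is now fixed. The next lemma is a form of the alternative in \cite[Lemma 5.3]{KO} that is uniform in $\lambda$.

\begin{lem}\label{Ldich}
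There is $K>0$ such that, for large $\alpha$, every positive solution with $\lambda\ge\kappa$ is of one of two types:
\[
\text{upper: }\ u\ge\tfrac34\lambda;\qquad\qquad
\text{lower: }\ \alpha\max u<K\ \text{ and }\ \lambda\le\Lambda.
\]
If $\lambda\ge\kappa$ and $\mu+c\lambda>0$, there is exactly one upper solution. It is stable and depends smoothly on $\lambda$.
\end{lem}

\begin{proof}
For $\lambda\ge\kappa$ we have $\eta\le C/\alpha$. By Lemma~\ref{Llarge} and Proposition~\ref{Pup}, all solutions with $\lambda\ge\Lambda$ are upper.

Take a sequence of solutions with $\lambda\in[\kappa,\Lambda]$ and $\alpha\max u\to\infty$. By the Harnack inequality, $a\to\infty$ uniformly. Then \eqref{id} gives $\nabla u\to0$ in $L^2(\Omega)$ and $\lambda-u\to0$ in $L^2(\Omega_0)$. By the bound in $X$, $\lambda-u\to0$ uniformly. This proves the existence of $K$.

By Proposition~\ref{Pup}, upper solutions are stable and satisfy $u\ge\frac78\lambda$ and $v\ge\gamma/(Cm)$. Compactness and the implicit function theorem show that their number is finite and locally constant on the convex set
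\[
\{(\lambda,\mu):\lambda\ge\kappa,\ |\mu|\le\bar\mu,\ \mu+c\lambda>0\}.
\]
At $(\kappa,0)$ there is exactly one positive solution, by Lemmas~\ref{Lred} and \ref{Lshape}. By \eqref{Ms} and $M(1,k,\kappa)=-c$, it has $1-s=O(1/\alpha)$, so it is upper. Hence the number is one.
\end{proof}

\begin{lem}\label{Llow}
Fix $\mu$ and let $\alpha$ be large. If a lower solution exists with $\lambda\ge\kappa$, then $\mu>0$, $\lambda<\sigma$, and the solution is unstable.
\end{lem}

\begin{proof}
In this proof constants may depend on $\mu$. With $w=\alpha u<K$ we have
\begin{equation}\label{R}
G=\frac{1+bw}{1+w}(R(w)-v),\qquad R(w)=\frac{\mu+\{\lambda+(c-w)/\alpha\}w}{1+bw}.
\end{equation}
By the maximum principle, $\min R(w)\le v\le\max R(w)$. Up to $O(1/\alpha)$, $R(w)$ is a convex combination of $\mu$ and $\lambda/b$. Hence
\[
\lambda=\sigma_1(u+b\1v)\le\sigma_1(\max\{b\mu,\lambda\}\1)+C/\alpha.
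\]
Since $\lambda-\sigma_1(\lambda\1)\ge1/C$ on $[\kappa,\Lambda]$, we must have $b\mu>\lambda$. Thus $\mu>0$ and $\lambda\le\sigma+C/\alpha$, and so $b\mu-\lambda\ge1/C$.

It follows that $R(w)\le\mu-w/C$. With $\bar u=\max u$, the Harnack inequality gives
\begin{equation}\label{vrange}
\lambda/b-C/\alpha\le v\le\mu-\alpha\bar u/C.
\end{equation}
Use $\phi^*$ in the Rayleigh quotient for $\sigma_1(u+b\1v)$. We obtain $\lambda\le\sigma+\bar u-\alpha\bar u/C<\sigma$.

By \eqref{vrange}, $g-f=(\mu-v)+(bv-\lambda)+O(1/\alpha)\ge1/C$. Therefore $P\ge\alpha\bar u/C$. For $z\ge0$ define
\[
\mathcal T(z)p=(z+u-L_u)^{-1}\Bigl[b\1v\,\bigl(z(1-\theta)+Q-L_v\bigr)^{-1}\{(z\theta+P)p\}\Bigr].
\]
These are compact positive operators on $C(\overline\Omega)$. They depend continuously on $z$, and their norm is $O(1/z)$ as $z\to\infty$.

Since $f$ is bounded, $(1-L_u)^{-1}\1=u^{-1}(1-\Delta-f)^{-1}(u\1)\ge1/C$. As $\bar u<1$, the resolvent identity gives
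\[
(u-L_u)^{-1}\1\ge(\bar u-L_u)^{-1}\1
=\{1+(1-\bar u)(\bar u-L_u)^{-1}\}(1-L_u)^{-1}\1\ge\frac1{C\bar u}.
\]
Also $(Q-L_v)^{-1}P\ge\alpha\bar u/C$. Hence $\mathcal T(0)1\ge\alpha/C>1$. The spectral radius of $\mathcal T(z)$ is therefore $1$ for some $z>0$. By the Krein--Rutman theorem, $\mathcal T(z)$ has a nonzero fixed point. This means that $z$ is an eigenvalue of \eqref{ev}.
\end{proof}

\subsection{Completion of the proofs}

Let $0<\mu<\mu_*(\kappa)$, and define $\lambda_*\in(0,\kappa)$ by $\mu_*(\lambda_*)=\mu$. By Lemma~\ref{Lred}, $\lambda M-\mu$ is negative at $s=1$ and has the sign of $\lambda-\sigma$ at $s=0$. In particular, $\lambda_*\le\sigma$. For $\lambda\le\kappa$, Lemmas~\ref{Lshape} and \ref{Lstab} now give the complete list of positive solutions:
\begin{equation}\label{count}
\begin{array}{ll}
\lambda<\lambda_*\ \text{ or }\ \lambda=\lambda_*=\sigma:&\text{none};\\
\lambda=\lambda_*<\sigma:&\text{one};\\
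\lambda_*<\lambda<\sigma:&\text{one stable and one unstable};\\
\lambda\ge\sigma\ \text{ and }\ \lambda>\lambda_*:&\text{one, which is stable}.
\end{array}
\end{equation}
In the second case $s_*>0$. By \eqref{Mlam}, the nearby solutions form a curve $\lambda(s)$ with $\lambda'(s_*)=0$ and $\lambda''(s_*)>0$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $\bar\mu=\max\{1,\mu\}$. By the expansion in Lemma~\ref{Lshape}, $\lambda_*$ is defined for large $\alpha$, tends to $0$, and satisfies $\chi\alpha\lambda_*^2=4\mu+O(\lambda_*)$. This is the formula in (i). Since $\alpha\lambda_*\to\infty$, \eqref{Ms} gives $s_*\to1/2$. The limit in (ii) then follows from Lemma~\ref{Lred}.

Combine \eqref{count} with Lemmas~\ref{Ldich} and \ref{Llow}. This proves the rest of (i), all the exact counts, and the stability statements. It also shows that the stable solutions form a smooth graph over $(\lambda_*,\infty)$. By nondegeneracy, this graph is open and closed in $\mathcal S\cap\{\lambda>\lambda_*\}$.

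Finally, let $\lambda_0\in(\lambda_*,\sigma)$, and suppose that $\varGamma$ contains no unstable solution at $\lambda_0$. Then the points of $\varGamma\cap\{\lambda>\lambda_0\}$ off the stable graph form an open and closed subset of $\varGamma$. This subset contains $(\sigma,0,\mu)$ and lies in $\{\lambda\le\sigma\}$, which contradicts Theorem~A. So (iii) holds. Taking $\lambda_0$ near $\lambda_*$, we see that $\varGamma$ contains the turning point and the stable graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The first claim follows from Theorem~A and Lemma~\ref{Lid}. Take $\bar\mu=\max\{1,|\mu|\}$. If $|\mu|/c<\lambda\le\kappa$, then $\lambda M-\mu$ is positive at $s=0$ and negative at $s=1$. It has exactly one root, where $M_s<0$, and Lemma~\ref{Lstab} applies. For $\lambda\ge\kappa$, use Lemmas~\ref{Ldich} and \ref{Llow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
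Take $\bar\mu=1$, and choose $\mu_0\le1$ with $\sigma(\mu_0)<\kappa$. For $\mu\le\mu_0$ we have $\mu<\kappa M(0,\alpha\kappa,\kappa)\le\mu_*(\kappa)$. So \eqref{count} holds for every $\alpha\ge0$.

By Lemma~\ref{Lshape}, $\lambda_*<\sigma$ if and only if $M_s(0,\alpha\sigma,\sigma)>0$. Differentiating \eqref{scalar} at $s=0$ shows that this is equivalent to $\lambda'(0)<0$. By Theorem~A, this means $\alpha>\alpha^*$. Theorem~A also gives existence for $\lambda>\kappa$, so (i) and (ii) follow. For large $\alpha$ and $\lambda\ge\kappa>\sigma$, only the upper solution exists. This gives (iii).
\end{proof}

\section{Proof of Theorem \ref{T4}}

We first show that radial lower solutions are unstable with respect to perturbations odd in $x_N$. We then use the fixed point index in a cone, in the manner of Amann \cite{Am} and Dancer \cite{Da}.

The trace inequality
\[
\int_{\partial B_1}\xi^2\le\frac2d\int_{\Omega_1}\xi^2+2d\int_{\Omega_1}|\nabla\xi|^2
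\]
shows that the quadratic form defining $\sigma$ is at least
\[
\int_{B_1}|\nabla\xi|^2+\min\Bigl\{\frac{b\mu d}4,\frac1{2d}\Bigr\}\int_{\partial B_1}\xi^2+\frac{b\mu}2\int_{\Omega_1}\xi^2.
\]
The first Robin eigenvalue of $B_1$ tends to $\sigma^D$ as the Robin coefficient tends to infinity. Hence $\sigma>\max J$ for small $d_0$. We may assume $\kappa<\min J$, so that $J\subset(\lambda_*,\sigma)$ for large $\alpha$.

\begin{lem}\label{Lodd}
Let $d_0$ be small, let $\alpha$ be large depending on $d$ and $\mu$, and let $(u,v)$ be a radial lower solution with $\lambda\in J$. Suppose that $(p,q)\in X$ satisfies the Neumann conditions, is odd in $x_N$, and is nonnegative for $x_N>0$. If
\begin{equation}\label{super}
-L_up+up\ge b\1vq,\qquad -L_vq+Qq=Pp\qquad\text{for }x_N>0,
\end{equation}
then $p\equiv0$.
\end{lem}

\begin{proof}
Here $o(1)$ refers to the limit in which first $\alpha\to\infty$ and then $d_0\to0$. All estimates are uniform for $\lambda\in J$.

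\emph{Step 1: the coefficients.}
As $\alpha\to\infty$, radial lower solutions $(\alpha u,v)$ converge in $C^1$ along subsequences. The limit $(w,v)$ satisfies $\lambda/b\le v\le\mu$, $\lambda=\sigma_1(b\1v)$ and
\[
\Delta w=w(b\1v-\lambda),\qquad \Delta v=v\,\frac{w(bv-\lambda)-(\mu-v)}{1+w}.
\]
We have $w>0$, since $w\equiv0$ would give $v\equiv\mu$ and $\lambda=\sigma$.

In $B_1$ we have $-\Delta w=\lambda w$. So $\beta:=-w'(1)/w(1)$ is positive and depends only on $\lambda$. On $[1,1+d]$ the function $r^{N-1}w'$ is nondecreasing from $-\beta w(1)$ to $0$. Thus, on this interval,
\[
w=w(1)(1+O(d)),\qquad\int_1^{1+d}(bv-\lambda)\,dr=\beta+O(d).
\]
Integrating $\Delta v\le v(bv-\lambda)$ from either endpoint gives $|v'|\le C\max v$. Hence $bv=(\beta/d)(1+O(d))$, and $v/\mu\to0$. At a zero of $\Delta v$ we have $w=(\mu-v)/(bv-\lambda)$. Therefore $w=(\mu d/\beta)(1+o(1))\to\infty$ on $\Omega_1$.

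Returning to finite $\alpha$ and using \eqref{PQ}, we obtain on $\Omega_1$
\begin{equation}\label{coef}
bv,\ P,\ Q=\frac\beta d(1+o(1)),\qquad \frac u{u(1)}=1+o(1),\qquad\frac{u'(1)}{u(1)}=-\beta+o(1).
\end{equation}

\emph{Step 2: the first spherical harmonic.}
Suppose $p\not\equiv0$. Multiply \eqref{super} by $x_N/|x|$ and integrate over spheres. As the coefficients are radial, this reduces the problem to
\[
p=p_1(r)\,x_N/r,\qquad q=q_1(r)\,x_N/r,\qquad p_1,q_1\ge0,\quad p_1\not\equiv0.
\]
The strong maximum principle gives $p_1(1)>0$.

Consider $-\Delta$ on $B_1\cap\{x_N>0\}$, with the Dirichlet condition on the flat part and $\partial_r\xi+\beta_1\xi=0$ on the spherical part. Its principal eigenvalue equals $\nu$ when $\beta_1=0$. Fix $\beta_1>0$ so that it is less than $\min J$. On this half ball, $-\Delta(up)\ge(\lambda-2u)up$. Testing with the principal eigenfunction gives $(up_1)'(1)\le-\beta_1(up_1)(1)$. Thus
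\begin{equation}\label{robin}
p_1'(1)\le(\beta-\beta_1+o(1))\,p_1(1).
\end{equation}

On $[1,1+d]$ we have
\begin{equation}\label{shell}
(r^{N-1}u^2p_1')'\le r^{N-1}u^2(Np_1-bvq_1),\qquad p_1'(1+d)=0.
\end{equation}
Integrate from either endpoint, using \eqref{robin} and $q_1\ge0$. This gives $|p_1'|\le C\max_{[1,1+d]}p_1$, so $p_1=p_1(1)(1+O(d))$ on the interval. The maximum principle and \eqref{coef} then give
\[
q_1\ge\min_{[1,1+d]}\frac{Pp_1}{Q+N}=(1-o(1))\,p_1(1).
\]
Integrating \eqref{shell} over $[1,1+d]$ now yields $p_1'(1)\ge(\beta-o(1))p_1(1)$. This contradicts \eqref{robin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Fix $\lambda_0\in J$ and $\lambda_1\in(\sigma,b\mu)$, and let $\lambda\in[\lambda_0,\lambda_1]$. Let $K$ be as in Lemma~\ref{Ldich}. For $w\in C(\overline\Omega)$ with $0\le w\le K$, consider the logistic equation $-\Delta v=vG$, with $G$ given by \eqref{R}. It has a unique positive solution $\mathcal V[w]$. This solution is $C^1$ in $(\lambda,w)$ and takes values in $[\lambda/b-C/\alpha,\mu+C/\alpha]$. On this range, for large $\alpha$,
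\[
G_w=\frac{f-g}{(1+w)^2}+O(1/\alpha)<0,\qquad G_v<0.
\]
Choose $K_1>0$ so large that $F=w(K_1+\lambda-w/\alpha-b\1v)$ is increasing in $w$ on these ranges. Define the compact map
\[
T_\lambda w=(K_1-\Delta)^{-1}F(w,\mathcal V[w]).
\]
Its nonzero fixed points are the functions $\alpha u$ of the lower solutions. None has $\max w=K$, and none exists at $\lambda_1$.

Let $^*$ denote reflection in $\{x_N=0\}$, and consider the cone
\[
\mathcal K=\{w\in C(\overline\Omega):w\ge0,\ \ w\ge w^*\text{ for }x_N>0\}.
\]
Let $w\in\mathcal K$ with $w\le K$, and put $v=\mathcal V[w]$. For $x_N>0$,
\[
-\nabla\cdot\{(v^*)^2\nabla(v/v^*)\}=vv^*\{G(w,v)-G(w^*,v^*)\},
\]
and the right-hand side is negative where $v>v^*$. Testing with $(v/v^*-1)_+$ gives $v\le v^*$ for $x_N>0$. Hence $F\ge F^*$ there, and $T_\lambda w\in\mathcal K$.

All indices below are taken in $\mathcal K$. The derivative $T_\lambda'(0)=(K_1-\Delta)^{-1}(K_1+\lambda-b\mu\1)$ has a single ray of eigenvectors in $\mathcal K$. The corresponding eigenvalue is less than $1$ at $\lambda_0$ and greater than $1$ at $\lambda_1$. By \cite[Lemma 13.1]{Am}, the fixed point $0$ has index $1$ at $\lambda_0$ and index $0$ at $\lambda_1$.

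Let $\Sigma$ be the compact set of all fixed points $(\lambda,w)\in[\lambda_0,\lambda_1]\times\mathcal K$ with $w\le K$. Let $\mathcal C$ be its component containing $[\lambda_0,\lambda_1]\times\{0\}$. Nonzero fixed points can approach this segment only at $\lambda=\sigma$. So the nonzero points of $\mathcal C$ correspond to points of $\varGamma$. Suppose that the compact set
\[
Z=\{w\ne0:(\lambda_0,w)\in\mathcal C\}
\]
consists of radial functions only; this includes the case $Z=\emptyset$.

We claim that, for small $\tau>0$, the equation
\begin{equation}\label{pert}
w=T_{\lambda_0}w+\tau(K_1-\Delta)^{-1}(2+x_N)
\end{equation}
has no solution in a fixed neighborhood $\mathcal N\subset\mathcal K$ of $Z$. Otherwise there are solutions $w_j\to w\in Z$ with $\tau_j\downarrow0$. The differences $D_j=w_j-w_j^*$ satisfy
\[
(K_1-\Delta)D_j=F_j-F_j^*+2\tau_jx_N,\qquad 0\le F_j-F_j^*\le C\|D_j\|_\infty\quad(x_N>0).
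\]
Hence $0<\tau_j\le C\|D_j\|_\infty$. A subsequence of $D_j/\|D_j\|_\infty$ therefore converges uniformly to some $D\ne0$. Then $p=D/w$ and $q=-\mathcal V'[w]D/\mathcal V[w]$ satisfy the hypotheses of Lemma~\ref{Lodd}. This is impossible, and the claim follows.

By the usual separation lemma for compact sets, $\mathcal C$ has a relatively open neighborhood $O$ whose boundary misses $\Sigma$. We can choose it so that its slice at $\lambda_0$ consists of a small neighborhood of $0$ and a disjoint subset of $\mathcal N$. The latter has index $0$, by the claim and the homotopy \eqref{pert}. So the slice of $O$ has index $1$ at $\lambda_0$ and index $0$ at $\lambda_1$. This contradicts homotopy invariance.

Thus $\varGamma$ contains a nonradial solution at $\lambda_0$. Since $\varGamma$ is invariant under $SO(N)$, it contains the whole orbit of this solution. The orbit is connected and is not a single point, so it is infinite.
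\end{proof}

\section{Proof of Theorem \ref{T5}}

When $b\to\infty$ with $\alpha,c,\mu$ of order $1/b$, the function $bv$ tends to a constant $V$, and \eqref{sp} reduces to a shadow system in the sense of \cite{Ni}. We design a finely structured protection zone for which this system has a gap in its existence range.

If $(u,v)$ solves \eqref{sp} on a dilated domain $\ell\Omega$, then $\ell^2(u,v)(\ell x)$ solves it on $\Omega$ with $(\lambda,\mu,\alpha)$ replaced by $(\ell^2\lambda,\ell^2\mu,\alpha/\ell^2)$. It therefore suffices to work on some $\ell\Omega$.

For a bounded Lipschitz domain $O$, a weight $0\le\varrho\le1$ and $V\ge0$, let $u$ be the nonnegative minimizer of
\[
\mathcal J(u)=\int_O\Bigl\{\frac12|\nabla u|^2-\frac12(\lambda-V\varrho)u^2+\frac13|u|^3\Bigr\}.
\]
It is unique and satisfies $u\le\lambda$. Indeed, it is the positive solution of $-\Delta u=u(\lambda-u-V\varrho)$ if $\lambda$ exceeds the principal eigenvalue of $-\Delta+V\varrho$ in $O$, and it is zero otherwise. By compactness and uniqueness, $u\in L^2$ and this eigenvalue are continuous under weak-$*$ convergence of $V\varrho$. Define
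\[
\Phi(\lambda,V)=\frac1{|O|}\int_O\varrho\,u\,(u+V-\lambda-1).
\]

\begin{lem}\label{Ldesign}
There are $\ell>0$, a protection zone in $O=\ell\Omega$, and numbers $0<\lambda_1<\lambda_2$, $0<V_1<\overline V$ and $h>0$ such that, for $\varrho=\1$,
\[
\Phi(\lambda_1,V_1)>h>\max_{0\le V\le\overline V}\Phi(\lambda_2,V),\qquad \sigma_1(\overline V\1)>\lambda_2.
\]
\end{lem}

\begin{proof}
\emph{Step 1: two weights on the unit cube $Y$.}
For a smooth function $F>0$ on $\overline Y$, let $\varphi=(1-\Delta)^{-1}F$ and
\[
L=\frac{\int F\varphi}{\int\varphi^2}=1+\frac{\int|\nabla\varphi|^2}{\int\varphi^2}.
\]
We can choose $F$ so that $L>4$. To see this, let $F$ approach a Dirac mass with $\int F=\int\varphi=1$. If $L$ stayed bounded, the inequality $\|\varphi\|_2\le\varepsilon\|\nabla\varphi\|_2+C_\varepsilon\|\varphi\|_1$ would bound $\varphi$ in $H^1$. The Dirac mass would then lie in $(H^1)^*$, which is false for $N\ge2$.

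Fix $V_2>\max\{4,\,2\max(F/\varphi)\}$, and put
\[
\lambda_2=V_2-1,\qquad\varrho_A=1-\frac2{V_2},\qquad\varrho_B=1-\frac F{V_2\varphi}.
\]
Both weights take values in $(1/2,1)$. Let $\Phi_A$ and $\Phi_B$ be the corresponding functions for $O=Y$. Let $\varsigma(V)$ be the principal eigenvalue of $-\Delta+V\varrho_B$ in $Y$. Since $-\Delta\varphi+V_2\varrho_B\varphi=\lambda_2\varphi$,
\[
\varsigma(V_2)=\lambda_2,\qquad\varsigma'(V_2)=1-L/V_2>0.
\]

For $V\ge V_2$ we have $\Phi_B(\lambda_2,V)=0$. For $V<V_2$ the minimizer $u$ is positive. Its equation, the Rayleigh inequality for $\varsigma(V_2)$ and the Cauchy--Schwarz inequality give
\[
(V_2-V)\int\varrho_Bu^2\ge\int u^3>\int\varrho_Bu^3\ge\frac{(\int\varrho_Bu^2)^2}{\int\varrho_Bu}.
\]
Hence
\begin{equation}\label{Bneg}
\Phi_B(\lambda_2,V)<0\qquad\text{for }0\le V<V_2.
\end{equation}

For the constant weight,
\[
\Phi_A(\lambda,V)=\varrho_A(\lambda-\varrho_AV)_+(2V/V_2-1).
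\]
For $x\ge0$ this gives
\[
\Phi_A(\lambda_2,V_2+x)=\varrho_A(1-\varrho_Ax)_+\{1+(1-\varrho_A)x\}\le\varrho_A,
\]
with equality at $x=0$. Also,
\[
\frac d{dV}\Phi_A(\varsigma(V),V)\Big|_{V=V_2}=\varrho_A\,\frac{4-L}{V_2}<0.
\]
Choose $V_1$ slightly less than $V_2$, and put $\lambda_1=\varsigma(V_1)<\lambda_2$. Then $\Phi_A(\lambda_1,V_1)>\varrho_A$ and $\Phi_B(\lambda_1,V_1)=0$.

The set $\{V\ge0:\Phi_A(\lambda_2,V)\ge\Phi_A(\lambda_1,V_1)\}$ is a compact subset of $[0,V_2)$. On it, $\Phi_B(\lambda_2,\cdot)$ has a negative upper bound by \eqref{Bneg}. Put $\overline V=3\lambda_2$. For small $\tau>0$, the mixture $\overline\Phi=\tau\Phi_A+(1-\tau)\Phi_B$ therefore satisfies
\begin{equation}\label{gap}
\overline\Phi(\lambda_1,V_1)>\max_{0\le V\le\overline V}\overline\Phi(\lambda_2,V).
\end{equation}

\emph{Step 2: realizing the mixture.}
Cut $\Omega$ by a hyperplane into parts $O_A$ and $O_B$ with $|O_A|=\tau|\Omega|$. Let $\varrho=\varrho_A$ on $\ell O_A$. On $\ell O_B$, let $\varrho$ be the extension of $\varrho_B$ by repeated reflection in the faces of $Y$. We claim that $\Phi\to\overline\Phi$ as $\ell\to\infty$, uniformly for $\lambda\in\{\lambda_1,\lambda_2\}$ and $V\in[0,\overline V]$.

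Call a unit lattice cube good if it lies in $\ell O_A$ or in $\ell O_B$. The good cubes cover all of $\ell\Omega$ except a set of volume $O(\ell^{N-1})$. Join the two reflected cell minimizers by a cutoff near the hyperplane. This shows that $\min\mathcal J$ is at most the sum of the cell minima over the good cubes, plus $O(\ell^{N-1})$.

On each good cube, the energy of the global minimizer is at least the cell minimum. Elsewhere its energy density is bounded below. So the average excess energy per good cube is $O(1/\ell)$. By compactness and uniqueness, a small excess forces $L^2$-closeness to the cell minimizer, uniformly in $V$. Since $0\le u\le\lambda$, the claim follows.

Fix $\ell$ so that \eqref{gap} holds for $\Phi$. Since $\varrho\ge1/2$, we also have $\sigma_1(\overline V\varrho)>\lambda_2$.

\emph{Step 3: passing to a protection zone.}
Fill most of $\ell\Omega$ with a fine grid of cubes. In each one, place a concentric cube whose volume fraction is the mean of $1-\varrho$; this mean lies in $(0,1/2)$. Join the inner cubes by very thin tubes without creating loops, and round off the corners. We obtain a smooth connected set $\Omega_0\Subset\ell\Omega$ with connected complement.

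As the grid is refined and the tubes become thinner, $\1\to\varrho$ weakly-$*$. The strict inequalities of Step 2 therefore hold for $\1$. Finally, any $h$ between the two sides of \eqref{gap} is positive, because $\Phi(\lambda_2,\overline V)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
We use the domains of Lemma~\ref{Ldesign} and again write $\Omega$ for $\ell\Omega$. For $\hat\alpha>0$ put $\hat\mu=\hat\alpha h/\rho$ and
\[
\Xi(\lambda,V)=\rho(\hat\mu-V)-\hat\alpha\Phi(\lambda,V)=\hat\alpha\{h-\Phi(\lambda,V)\}-\rho V.
\]
Fix $\hat\alpha$ so large that $\hat\mu>\overline V$ and $\Xi(\lambda_2,\cdot)>0$ on $[0,\overline V]$. We have $\Xi(\lambda_1,V_1)<0$. Since $\Phi(\lambda_1,0)=-\rho\lambda_1$, we also have $\Xi(\lambda_1,V_0)>0$ for some $V_0\in(0,V_1)$.

For small $\varepsilon>0$ set
\[
b=1/\varepsilon,\qquad\alpha=c=\varepsilon\hat\alpha,\qquad\mu=\varepsilon\hat\mu,\qquad\hat v=bv.
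\]
Then $\sigma=\sigma_1(\hat\mu\1)>\lambda_2$, and \eqref{sp} becomes
\begin{gather*}
-\Delta u=u(\lambda-u-\1\hat v),\qquad-\Delta\hat v=\varepsilon\hat v\,\widehat G,\\
\widehat G=\frac{\hat\alpha u(\lambda+1-u-\hat v)+\hat\mu-\hat v}{1+\varepsilon\hat\alpha u}.
\end{gather*}

\emph{Nonexistence at $\lambda_2$.}
Suppose that positive solutions exist along a sequence $\varepsilon\to0$. By \eqref{basic}, $\hat v\le\max\{\lambda_2,\hat\mu+\hat\alpha\lambda_2\}$. Thus $\widehat G$ is bounded, and $\hat v/\max\hat v\to1$ uniformly. Along a subsequence, $\hat v$ tends to a constant $V\ge0$, and $u$ tends to the corresponding minimizer. Since $\sigma_1(\1\hat v)<\lambda_2$, we have $V\le\overline V$. Divide $\int_{\Omega_1}\hat v\widehat G=0$ by $\max\hat v$ and pass to the limit. This gives $\Xi(\lambda_2,V)=0$, a contradiction.

\emph{Existence at $\lambda_1$.}
Since $\Phi(\lambda_1,V_1)>0$, the minimizer is positive for all $V\in[V_0,V_1]$. It is thus a nondegenerate solution of the logistic equation. Write $\hat v=V(1+\psi)$, where $\psi$ has mean zero. By the implicit function theorem, the prey equation and the mean-free part of
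\[
-\Delta\psi=\varepsilon(1+\psi)\widehat G
\]
can be solved for $(u,\psi)$, continuously in $V\in[V_0,V_1]$ and small $\varepsilon\ge0$, with $u>0$ and $\psi=O(\varepsilon)$. The remaining equation is $\int_{\Omega_1}(1+\psi)\widehat G=0$. Its left-hand side tends uniformly to $|\Omega|\,\Xi(\lambda_1,V)$, so it changes sign on $[V_0,V_1]$ for small $\varepsilon$. A zero gives a positive solution.

The component of $\mathcal S$ through this solution lies in $\{\lambda<\lambda_2\}$, and it is bounded by \eqref{basic}. The continuum $\varGamma$ lies in $\{\lambda>\lambda_2\}$. This completes the proof.
\end{proof}

\end{document}
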